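\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\DeclareMathOperator{\ab}{ab}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Pisot substitutions and domain exchanges]{Unimodular Pisot Substitution Subshifts are Domain Exchanges: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Durand and Petite: every unimodular Pisot substitution subshift is measurably conjugate, through a continuous map, to a domain exchange, and is an almost everywhere constant-to-one extension of a toral translation. We keep the given substitution and move the pieces of its Rauzy fractal apart by integer vectors. One volume estimate then yields both conclusions.
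\end{abstract}

\maketitle

\section{Introduction}

Some subshifts defined by purely combinatorial rules turn out to be codings of very simple geometric maps. The model case is due to G.~Rauzy \cite{Rauzy}. He realized the subshift of the substitution
$$1\mapsto 12,\quad 2\mapsto 13,\quad 3\mapsto 1$$
as an exchange of three pieces of a compact planar set, and then as a translation of $\TT^2$. The {\bf Pisot conjecture} predicts that every Pisot substitution subshift is likewise measurably conjugate to a group translation (see the survey \cite{ABBLS}).

The first half of Rauzy's program was extended to unimodular Pisot substitutions by B.~Host on two letters \cite{Host92}, and on any alphabet by P.~Arnoux and S.~Ito \cite{AI} and by V.~Canterini and A.~Siegel \cite{CS}. One obtains a compact set, the {\em Rauzy fractal}, with one piece for each letter. To ensure that the pieces do not overlap, these authors assume the {\em strong coincidence condition}. It always holds on two letters \cite{BD}. A proof of it in general, and of the Pisot conjecture, is announced in a preprint of K.~Nakaishi \cite{Nakaishi}, by much heavier arithmetic and ergodic methods. We do not rely on that work.

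F.~Durand and S.~Petite showed that a domain exchange can be obtained with no coincidence condition.

\begin{theo}[{\cite[Theorem 1]{DP}}]\label{theo:main}
Let $(\Omega,S)$ be the subshift of a unimodular Pisot substitution on $p+1$ letters. There are a domain exchange $(E,\lambda_E,T)$ in $\RR^p$ and a continuous onto map $\Phi\colon\Omega\to E$ which is a measurable conjugacy. Moreover, there is a continuous, almost everywhere constant-to-one factor map from $(\Omega,S)$ onto a minimal translation of $\TT^p$.
\end{theo}

The purpose of this paper is to give a short proof of this theorem. In our construction the exchange has at most $(p+1)^2$ pieces, and the factor map is just $\Phi$ modulo $\ZZ^p$.

\subsection{Comments on the proof of Theorem \ref{theo:main}}

The proof in \cite{DP} forces a coincidence. By means of return words, the substitution is replaced with a proper one, which may be reducible. The geometry is then rebuilt from Moss\'e's recognizability theorem, Kakutani--Rohlin partitions and approximations of eigenfunctions, and a correcting map is needed to reach the torus. P.~Mercat \cite{Mercat} later obtained a domain exchange for the wider class of primitive substitutions whose Perron eigenvalue is a Pisot unit. He also passes to a proper substitution, and he uses prefix-suffix expansions and a theorem of Sirvent and Wang on graph-directed attractors.

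Our starting remark is that overlaps between the pieces need not be ruled out. Let $\varphi\colon\Omega\to\RR^p$ be the usual Rauzy map of the given substitution, and set
$$\Phi(x)=\varphi(x)+t_{x_0},$$
where the integer vectors $t_a$ are far from each other. The pieces are now disjoint and nothing has changed modulo $\ZZ^p$. The shift still acts by a piecewise translation, whose vector depends on two letters instead of one. It remains to check that
$$\lambda(\Phi(B))\le\lambda(\Phi(\Omega))\,\mu(B)\qquad\text{for every clopen set }B,$$
where $\lambda$ is the Lebesgue measure and $\mu$ the invariant measure. Applied to $B$ and to its complement, this inequality gives at once injectivity almost everywhere and preservation of the measure. As it is an upper bound, it can be proved with covers instead of partitions, so recognizability plays no role.

None of the tools listed in the first paragraph is used. We only need Perron's theorem, the minimality and unique ergodicity of the subshift, the Gottschalk--Hedlund theorem, Baire's theorem and the basic facts on toral translations. The set $E$ we obtain is disconnected, which the definition in \cite{DP} allows. Like \cite{DP}, we claim nothing about the overlaps in the classical Rauzy fractal.

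Several ingredients are borrowed. The map $\varphi$ goes back to Rauzy, and its construction from bounded sums along an orbit appears in \cite{AM} and \cite[Section 3]{Mercat}. Using a Perron eigenvector to turn a volume inequality into an equality is Host's idea \cite{Host92,AI}. That $\varphi$ is almost everywhere one-to-one on each one-letter cylinder is proved in \cite{CS} with prefix-suffix expansions. The finiteness of the toral extension is attributed to Host in \cite{Mercat}. A Baire argument for regularity (after \cite{Kulesza}), the use of ergodicity to count the fibers, and the equality of their cardinality with $\lambda(E)$ are in \cite{DP}. What is new, to our knowledge, is the use of the separation of the pieces in place of a proper substitution, and the reduction of the rest to the inequality above.

\subsection{Organisation of the paper}

Section \ref{sec:def} contains the definitions and the classical facts we use. The volume estimate is proved in Section \ref{sec:rauzy}, and Theorem \ref{theo:main} in Section \ref{sec:domex}. Section \ref{sec:red} is not needed for Theorem \ref{theo:main}. It shows that the same argument gives the more general theorem of \cite[Section 4.4]{DP}, including self-affinity.

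\section{Basic definitions}\label{sec:def}

\subsection{Words, substitutions and matrices}

Let $A$ be a finite alphabet and $(e_a)_{a\in A}$ the canonical basis of $\RR^A$. A word $w=w_0\cdots w_{n-1}$ has length $|w|=n$ and {\em abelianization} $\ab(w)=\sum_i e_{w_i}$. A {\em substitution} $\sigma$ maps each letter to a nonempty word. It acts by concatenation on words and on $A^\ZZ$, the word $\sigma(x_0)$ starting at position $0$ of $\sigma(x)$. Its {\em incidence matrix} $M$ is defined by $Me_a=\ab(\sigma(a))$.

Throughout, $\sigma$ is {\em primitive}, that is, some power of $M$ has positive entries, and its dominant eigenvalue is $\beta>1$. By Perron's theorem, $\beta$ is simple and has positive right and left eigenvectors $u$ and $\ell$ such that
\begin{equation}\label{eq:perron}
\sum_a u_a=1,\qquad \sum_a\ell_au_a=1,\qquad \beta^{-n}(M^n)_{a,b}\longrightarrow u_a\ell_b .
\end{equation}
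In particular $\beta^{-n}|\sigma^n(b)|\to\ell_b$. The substitution is {\em Pisot} if all the other eigenvalues of $M$ have modulus in $(0,1)$, and {\em unimodular} if $\det M=\pm1$.

\subsection{Dynamical systems and substitution subshifts}

Let $S$ be the shift, $(Sx)_n=x_{n+1}$. Let $\Omega\subset A^\ZZ$ be the set of sequences all of whose factors occur in some word $\sigma^n(a)$. We have $\sigma(\Omega)\subset\Omega$, and we write $[a]=\{x\in\Omega;\ x_0=a\}$. The subshift $(\Omega,S)$ is minimal and has a unique invariant probability measure $\mu$ \cite[Chapter 5]{Queffelec}. Hence continuous $S$-invariant functions are constant and, for each clopen set $B$,
\begin{equation}\label{eq:freq}
\frac1n\,\#\{0\le k<n;\ S^kx\in B\}\longrightarrow\mu(B)\quad\text{uniformly in }x\in\Omega .
\end{equation}
Counting the letters of $\sigma^n(b)$ with \eqref{eq:perron} gives $\mu([a])=u_a$.

For every $n$ we have $\sigma^n(Sx)=S^{|\sigma^n(x_0)|}\sigma^n(x)$. It follows that
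\begin{equation}\label{eq:cover}
\Omega=\bigcup_{b\in A}\ \bigcup_{0\le k<|\sigma^n(b)|}S^k\sigma^n([b]),
\end{equation}
since the right-hand side is closed, nonempty and mapped into itself by $S$. We never need this union to be disjoint.

We use the Gottschalk--Hedlund theorem \cite[Theorem 14.11]{GH} in the following form: {\em if $f\colon\Omega\to\RR^p$ is continuous and the sums $\sum_{k=0}^{n-1}f(S^kx)$ are uniformly bounded, then $f=\varphi\circ S-\varphi$ for some continuous map $\varphi\colon\Omega\to\RR^p$.}

Let $\pi\colon\RR^p\to\TT^p=\RR^p/\ZZ^p$ be the projection. We call $\alpha\in\RR^p$ {\em totally irrational} if $1,\alpha_1,\dots,\alpha_p$ are rationally independent. The translation by $\alpha$ on $\TT^p$ is then minimal, and ergodic for the Haar measure.

A {\em factor map} is a continuous onto map intertwining two transformations. A {\em measurable conjugacy} is a map which restricts to a bimeasurable, measure preserving, intertwining bijection between invariant sets of full measure.

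\subsection{Domain exchange}

A compact subset of $\RR^p$ is {\em regular} if it is the closure of its interior. We write $\lambda$ for the Lebesgue measure and $\lambda_E$ for its normalized restriction to $E$. We follow \cite[Section 2.7]{DP}.

\begin{defi}
A {\em domain exchange} $(E,\lambda_E,T)$ consists of a union $E=E_1\cup\dots\cup E_n$ of regular compact sets, pairwise disjoint in measure, and a $\lambda_E$-preserving Borel map $T\colon E\to E$ which is a translation on each $E_i$ and satisfies $\lambda(T(E))=\lambda(E)$.
\end{defi}

As in \cite{DP}, the values of $T$ on the null set where two pieces meet are disregarded.

\section{The Rauzy map and its volumes}\label{sec:rauzy}

In this section $V\colon\RR^A\to\RR^p$ is a linear map such that $\sum_{n\ge0}\|VM^n\|$ is finite.

\begin{lemma}\label{lemma:phi}
There is a continuous map $\varphi\colon\Omega\to\RR^p$ such that
\begin{equation}\label{eq:phi}
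\varphi(Sx)=\varphi(x)+Ve_{x_0}\qquad\text{for all }x\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\max_b|\sigma(b)|$. A factor $w$ of $\sigma^n(a)$, $n\ge1$, can be written $s\,\sigma(w')\,s'$, where $|s|,|s'|\le K$ and $w'$ is a possibly empty factor of $\sigma^{n-1}(a)$. By induction, $\ab(w)=\sum_{i=0}^nM^iz_i$ with $\|z_i\|_1\le2K$. So the vectors $V\ab(w)$ are uniformly bounded, and the Gottschalk--Hedlund theorem applies to $f(x)=Ve_{x_0}$.
\end{proof}

\begin{prop}\label{prop:vol}
Assume that $VM=NV$ for a matrix $N$ with $|\det N|=1/\beta$. Then there is a constant $C\ge0$ such that
$$\lambda(\varphi(B))\le C\mu(B)\qquad\text{for every clopen set }B,$$
with equality when $B=[a]$, $a\in A$.
\end{prop}

\begin{proof}
By \eqref{eq:phi},
$$\varphi(\sigma(Sx))-\varphi(\sigma(x))=VMe_{x_0}=N\varphi(Sx)-N\varphi(x).$$
So the continuous map $\varphi\circ\sigma-N\varphi$ is $S$-invariant, hence constant. Iterating, and using \eqref{eq:phi} again, we get vectors $c_{n,b,k}$ such that
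\begin{equation}\label{eq:affine}
\varphi(S^k\sigma^n(x))=N^n\varphi(x)+c_{n,b,k}\qquad\text{for }x\in[b],\ 0\le k<|\sigma^n(b)| .
\end{equation}
Thus $\varphi(S^k\sigma^n([b]))$ has volume $\beta^{-n}\lambda(\varphi([b]))$.

Let $B$ be a clopen set, determined by the coordinates in $[-r,r]$. Fix a letter $b$ and a point $x\in[b]$. For $r\le k<|\sigma^n(b)|-r$, the set $S^k\sigma^n([b])$ meets $B$ if and only if $S^k\sigma^n(x)\in B$. By \eqref{eq:freq}, the number of $k\in[0,|\sigma^n(b)|)$ for which it meets $B$ is therefore $(\mu(B)+o(1))|\sigma^n(b)|$ as $n\to\infty$. The cover \eqref{eq:cover} gives
$$\lambda(\varphi(B))\le\sum_b(\mu(B)+o(1))\,|\sigma^n(b)|\,\beta^{-n}\lambda(\varphi([b])).$$
In the limit, this is the required inequality with $C=\sum_b\ell_b\lambda(\varphi([b]))$. Applying it to the sets $[a]$, we find
$$C=\sum_a\ell_a\lambda(\varphi([a]))\le C\sum_a\ell_au_a=C .$$
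Since each $\ell_a$ is positive, equality holds for every letter.
\end{proof}

\section{Conjugacy with a domain exchange}\label{sec:domex}

\subsection{A criterion}

The substitution plays no role in the next statement.

\begin{prop}\label{prop:crit}
Let $\alpha\in\RR^p$ be totally irrational, let $\Phi\colon\Omega\to\RR^p$ be continuous and set $E=\Phi(\Omega)$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} $\Phi\circ S=\Phi+\alpha \bmod\ZZ^p$;
\item\label{it:b} $\lambda(\Phi(B))\le\lambda(E)\mu(B)$ for every clopen set $B$.
\end{enumerate}
Then $\Phi$ is a measurable conjugacy from $(\Omega,\mu,S)$ to a domain exchange $(E,\lambda_E,T)$. The map $\pi\circ\Phi$ is a factor map onto the translation by $\alpha$, and almost every point of $\TT^p$ has exactly $\lambda(E)$ preimages.
\end{prop}

\begin{proof}
{\em Regularity.} By \ref{it:a} and the minimality of the translation, $\pi\circ\Phi$ is onto, so it is a factor map. Let $B$ be a nonempty clopen set. The sets $S^kB$, $k\in\ZZ$, cover $\Omega$, so the compact sets $\Phi(B)+k\alpha+z$, $k\in\ZZ$, $z\in\ZZ^p$, cover $\RR^p$. By Baire's theorem, $\Phi(B)$ has nonempty interior. Applying this to arbitrarily small clopen neighborhoods of each point of $B$ shows that $\Phi(B)$ is regular. In particular $\lambda(E)>0$.

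\smallskip
{\em Injectivity.} For a clopen set $B$, Assumption \ref{it:b} gives
$$\lambda(E)\le\lambda(\Phi(B))+\lambda(\Phi(\Omega\setminus B))\le\lambda(E).$$
Hence \ref{it:b} is an equality, and $\Phi(B)\cap\Phi(\Omega\setminus B)$ is a null set. Let $D$ be the union of these intersections over the countably many clopen sets $B$. It is a Borel null set. As clopen sets separate points, each $y\in E\setminus D$ has a unique preimage $\iota(y)$. For $B$ clopen, the set $\iota^{-1}(B)=\Phi(B)\setminus D$ is Borel and has $\lambda_E$-measure $\mu(B)$. So $\iota$ is a Borel map sending $\lambda_E$ to $\mu$. Thus $\Omega'=\Phi^{-1}(E\setminus D)$ has full measure, and $\Phi\colon\Omega'\to E\setminus D$ is a bimeasurable measure preserving bijection.

\smallskip
{\em The exchange.} The continuous map $\Phi\circ S-\Phi$ has its values in the discrete set $\alpha+\ZZ^p$. So it takes finitely many values $v_1,\dots,v_n$, on clopen sets $B_1,\dots,B_n$ partitioning $\Omega$. The sets $E_i=\Phi(B_i)$ cover $E$ and, by the above, are regular and disjoint in measure. Define $T\colon E\to E$ by $T(y)=y+v_i$, where $i$ is the least index with $y\in E_i$. Then $T\circ\Phi=\Phi\circ S$ on $\Omega'$, so $T$ preserves $\lambda_E$. The invariant set $\Omega_0=\bigcap_{k\in\ZZ}S^k\Omega'$ has full measure, and $\Phi$ conjugates $S$ on $\Omega_0$ to $T$ on $\Phi(\Omega_0)$. Since $T(E)\supset\Phi(\Omega_0)$, we also have $\lambda(T(E))=\lambda(E)$.

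\smallskip
{\em The fibers.} For $y\in\TT^p$ outside the null set $\pi(D)$, the fiber of $\pi\circ\Phi$ over $y$ has $R(y)=\#(E\cap\pi^{-1}(y))$ points. The function $R$ is the periodization of the indicator function of $E$, so it is Borel and has integral $\lambda(E)$. The shift maps the fiber over $y$ bijectively onto the fiber over $y+\alpha$. By ergodicity, $R=\lambda(E)$ almost everywhere.
\end{proof}

\subsection{Separating the pieces}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $A=\{0,\dots,p\}$ and $\alpha=(u_1,\dots,u_p)$. We first check that $\alpha$ is totally irrational. As $\sum_au_a=1$, this means that the space $\{q\in\QQ^A;\ \langle q,u\rangle=0\}$ is trivial. This space is $M^t$-invariant. The characteristic polynomial of $M^t$ on it divides that of $M$, so it has integer coefficients. It does not vanish at $\beta$, because $\langle\ell,u\rangle\ne0$. If the space were not trivial, the constant term would thus be an integer of modulus in $(0,1)$, which is absurd.

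Define $V\colon\RR^A\to\RR^p$ by
$$Vz=(z_0+\dots+z_p)\,\alpha-(z_1,\dots,z_p).$$
Its kernel is $\RR u$. So $V$ is onto and $VM=NV$, where the eigenvalues of $N$ are those of $M$ other than $\beta$. Since $\sigma$ is Pisot, $\sum_n\|VM^n\|=\sum_n\|N^nV\|$ is finite. Since $\sigma$ is unimodular, $|\det N|=1/\beta$. Let $\varphi$ and $C$ be given by Lemma \ref{lemma:phi} and Proposition \ref{prop:vol}.

Choose vectors $t_a\in\ZZ^p$ such that the compact sets $\varphi([a])+t_a$ are pairwise disjoint, and set
$$\Phi(x)=\varphi(x)+t_{x_0},\qquad E=\Phi(\Omega).$$
The map $\Phi$ is continuous, and
\begin{equation}\label{eq:two}
\Phi(Sx)-\Phi(x)=Ve_{x_0}+t_{x_1}-t_{x_0}\in\alpha+\ZZ^p .
\end{equation}
By disjointness and Proposition \ref{prop:vol}, $\lambda(E)=\sum_a\lambda(\varphi([a]))=C$. For a clopen set $B$, the same proposition gives
$$\lambda(\Phi(B))=\sum_a\lambda(\varphi(B\cap[a]))\le C\mu(B)=\lambda(E)\mu(B).$$
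Proposition \ref{prop:crit} concludes the proof.
\end{proof}

By \eqref{eq:two}, the exchange has at most $(p+1)^2$ pieces. When the sets $\varphi([a])$ are already disjoint in measure, the proof works with $t_a=0$ and gives the classical exchange of \cite{AI,CS}.

\begin{rema}
The definition used in \cite{Mercat} also asks that the pieces have boundaries of measure zero. This holds in Proposition \ref{prop:crit}. Given $x\in\Omega_0$, choose by minimality $k$ such that $\Phi(S^kx)$ is interior to $E$, and a clopen set $B\ni x$ on which $\Phi\circ S^k-\Phi$ is constant. The point $\Phi(S^kx)$ avoids the compact set $\Phi(\Omega\setminus S^kB)$, so it is interior to $\Phi(S^kB)$. Translating back, $\Phi(x)$ is interior to $\Phi(B)\subset E$. Hence $\partial E$ is a null set, and so is $\partial E_i\subset\partial E\cup D$.
\end{rema}

\section{The reducible case and self-affinity}\label{sec:red}

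\subsection{Working hypotheses}

Let $\sigma$ again be any primitive substitution with $\beta>1$. Let $E^s\subset\RR^A$ be the real sum of the generalized eigenspaces of $M^t$ for the eigenvalues of modulus in $(0,1)$, and set $p=\dim E^s$. Durand and Petite deduce Theorem \ref{theo:main} from a statement proved under the following hypotheses.

\begin{enumerate}[label=(P.\roman*)]
\item\label{P1} For some totally irrational $\alpha\in\RR^p$, the numbers $\exp(2i\pi\alpha_j)$, $1\le j\le p$, are eigenvalues of $f\mapsto f\circ S$ on $L^2(\mu)$.
\item\label{P2} $\beta\,|\det M^t_{|E^s}|=1$.
\end{enumerate}

They call a domain exchange {\em self-affine} if $E$ is the union, disjoint in measure, of its images under finitely many non surjective piecewise affine maps $E\to E$ sharing the same linear part.

\begin{theo}\label{theo:main2}
Under \ref{P1} and \ref{P2}, there are a self-affine domain exchange $(E,\lambda_E,T)$ in $\RR^p$ and a continuous onto map $\Phi\colon\Omega\to E$ which is a measurable conjugacy. Moreover, $\pi\circ\Phi$ is an almost everywhere $\lambda(E)$-to-one factor map onto the translation by $\alpha$ on $\TT^p$.
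\end{theo}

In \cite[Section 4.4]{DP} the factor map is $\pi\circ\Psi\circ\Phi$ for some measurable map $\Psi$. Here $\Psi$ is the identity.

We need one more classical result, due to Host \cite{Host86}, with the recognizability supplied by \cite{Mosse}: {\em every eigenvalue of an infinite primitive substitution subshift has a continuous eigenfunction.} Hypothesis \ref{P2} forces $p\ge1$, so $\Omega$ is infinite by \ref{P1}. We thus have a continuous map $g\colon\Omega\to\TT^p$ with $g\circ S=g+\alpha$. It is onto since the translation is minimal.

\subsection{Domain exchange factorization}

The only new task is to find $V$. The next lemma is the analogue of a decomposition obtained in \cite{DP} for proper substitutions. The rounding argument in its proof is that of \cite[Lemme 1]{Host86}.

\begin{lemma}\label{lemma:V}
There is a matrix $V$ whose rows form a basis of $E^s$ and such that $g-\pi\circ\varphi$ is locally constant, where $\varphi$ is given by Lemma \ref{lemma:phi}.
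\end{lemma}

\begin{proof}
Choose a power $\xi$ of $\sigma$ such that the maps sending $a$ to the first and to the last letter of $\xi(a)$ are idempotent. Let $L$ be its incidence matrix. Then $\xi^n(x)$ converges to a point $\omega(x)\in\Omega$ depending only on $x_{-1}x_0$. In $\TT^p$ we have
\begin{equation}\label{eq:lim}
|\xi^n(x_0)|\,\alpha=g(\xi^n(Sx))-g(\xi^n(x))\longrightarrow g(\omega(Sx))-g(\omega(x)).
\end{equation}
Define $J\colon\RR^A\to\RR^p$ by $Je_a=\alpha$ for all $a$, so that $JL^ne_a=|\xi^n(a)|\alpha$. By \eqref{eq:lim}, there are real matrices $H$ and $\varepsilon_n\to0$ with $JL^n\equiv H+\varepsilon_n$ modulo integer matrices.

The matrices $\varepsilon_{n+1}-\varepsilon_nL$ are all congruent to $HL-H$ and tend to $0$. So they vanish for all $n$ from some index $m$ on. Then $\varepsilon_mL^k\to0$ as $k\to\infty$, so the rows of $\varepsilon_m$ lie in the sum of $E^s$ and the generalized kernel of $M^t$. Increasing $m$, we may assume that they lie in $E^s$. As $M^t$ is invertible on $E^s$, we can write $\varepsilon_m=VL^m$, where the rows of $V$ lie in $E^s$. Lemma \ref{lemma:phi} applies to $V$ and provides $\varphi$.

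Set $\gamma=g-\pi\circ\varphi$. In $\TT^p$ we have
\begin{align*}
\gamma(\xi^m(Sx))-\gamma(\xi^m(x))&=(JL^m-VL^m)e_{x_0}\\
&=He_{x_0}=g(\omega(Sx))-g(\omega(x)).
\end{align*}
So the continuous map $\gamma\circ\xi^m-g\circ\omega$ is $S$-invariant, hence constant, and $\gamma$ takes finitely many values on $\xi^m(\Omega)$. The map $\gamma\circ S-\gamma$ also takes finitely many values. By \eqref{eq:cover}, so does $\gamma$ on $\Omega$. Being continuous, $\gamma$ is locally constant.

Since $g$ is onto, it follows that countably many translates of $\varphi(\Omega)$ cover $\RR^p$. But $\varphi(\Omega)$ lies in a translate of the range of $V$, by \eqref{eq:phi} and minimality. Hence $V$ has rank $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main2}]
Take $V$ and $\varphi$ from Lemma \ref{lemma:V}. Since the rows of $V$ form a basis of $E^s$, we have $VM=NV$ with $|\det N|=1/\beta$, by \ref{P2}. So Proposition \ref{prop:vol} applies.

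Partition $\Omega$ according to the word $x_{-r}\cdots x_r$, with $r$ so large that $g-\pi\circ\varphi$ is constant on each atom $Q$. Lift these constants to vectors $t_Q\in\RR^p$ such that the sets $\varphi(Q)+t_Q$ are pairwise disjoint. Set $\Phi=\varphi+t_Q$ on $Q$, and $E=\Phi(\Omega)$. Then $\pi\circ\Phi=g$ and, for every clopen set $B$,
\begin{align*}
\lambda(\Phi(B))&=\sum_Q\lambda(\varphi(B\cap Q))\le C\mu(B),\\
\lambda(E)&=\sum_Q\lambda(\varphi(Q))\ge\sum_a\lambda(\varphi([a]))=C .
\end{align*}
Proposition \ref{prop:crit} gives all the claims except self-affinity.

Let $Q\subset[b]$ be an atom and $0\le k<|\sigma(b)|$. The set $S^k\sigma(Q)$ lies in a single atom. By \eqref{eq:affine}, the set $F_{Q,k}=\Phi(S^k\sigma(Q))$ is therefore the image of $\Phi(Q)$ under an affine map $f_{Q,k}$ with linear part $N$. The sets $F_{Q,k}$ cover $E$ by \eqref{eq:cover}, and their volumes add up to
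$$\beta^{-1}\lambda(E)\sum_b|\sigma(b)|\,u_b=\lambda(E).$$
So they are disjoint in measure. To match the definition, it remains to extend $f_{Q,k}$ to all of $E$. Cut $E\setminus\Phi(Q)$ into finitely many small pieces, and send each of them into the nonempty interior of $F_{Q,k}$ by an affine map with linear part $N$. The extended map is piecewise affine with image $F_{Q,k}$. It is not surjective, because $\lambda(F_{Q,k})\le\lambda(E)/\beta$.
\end{proof}

\end{document}
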